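# Longest increasing subsequences of random words with arbitrary letter distributions: uniform error bounds and all limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Its, Tracy and Widom found the limit law of the longest weakly increasing subsequence of a random word whose letter distribution is fixed and finitely supported. We remove all assumptions on the letter distribution, which may also depend on the length of the word. We approximate the law, the mean and the variance with error bounds whose constants are absolute. The error is of optimal order for the Poissonized law, and it is $O(1)$ for the mean at fixed length. We determine all possible limit laws and give necessary and sufficient conditions for Tracy–Widom and for Gaussian fluctuations. We also prove the optimal rate $N^{-1/2}$ in the original theorem.

## 1. Introduction

Let $\alpha_1,\alpha_2,\dots$ be independent letters with law $\nu$ on $\mathbb R$. Let $\ell_N$ be the length of the longest weakly increasing subsequence of $\alpha_1\cdots\alpha_N$. Write $p_1\ge p_2\ge\dots\ge0$ for the masses of the atoms of $\nu$, padded with zeros, and put $\gamma=1-\sum p_j$.

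### 1.1 Previous results

**Fixed $\nu$.** For a finite alphabet in which $p_1$ has multiplicity $k$, Its, Tracy and Widom [ITW] proved that $(\ell_N-Np_1)/\sqrt{Np_1}$ converges to the largest eigenvalue of a $k\times k$ Gaussian matrix. Extensions to the whole Young diagram, countable alphabets and fixed Thoma parameters are in [HX, HL, Bu, Me].

Houdré and Talata [HT] gave the rate $\log N/\sqrt N$. They proved the rate $N^{-1/2}$ for two equally likely letters and asked whether it holds in general. Deslandes and Houdré [DH] questioned the coupling used in [HT] and proved the rate $(\log N)^2/\sqrt N$. They also showed that the convergence in [ITW] is not uniform in $\nu$, even for two letters.

**Varying $\nu$.** Tracy–Widom limits are known for permutations [BDJ] and for uniform letters on a growing alphabet [J1, BH]. For non-uniform letters on an alphabet of size $m$, [DH], correcting [BH], obtain a Tracy–Widom limit when
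$$k\to\infty,\qquad m=o\big((N/\log^4N)^{3/10}\big),\qquad m=o\big((p_1-p_{k+1})\sqrt{Np_1}/\log^2N\big).$$

For permutations, Baik and Jenkins [BJ] obtained the error $O(N^{-1/6}\sqrt{\log N})$ at each fixed point. Bornemann [Bo] obtained full expansions, which at fixed length are conditional on a tameness hypothesis.

Uniformly over finite alphabets, $\mathbb E\ell_N=Np_1+O(\sqrt N)$ and $\operatorname{Var}\ell_N=O(N)$ [OW].

### 1.2 New results

Let $P=\nu(\{\alpha_1\})$, so that $\mathbb Ef(P)=\gamma f(0)+\sum p_jf(p_j)$. Let $\zeta>p_1$ be the unique solution of $\mathbb E(\zeta-P)^{-2}=N$, and set
$$\mu=N\zeta+\mathbb E(\zeta-P)^{-1},\qquad \sigma^3=\zeta^2\,\mathbb E(\zeta-P)^{-3},\qquad x_j=\frac{p_j}{\sigma(\zeta-p_j)}.$$
We will see that $N^{1/6}\le\sigma\le2\sqrt N$, and that $x=x(N,\nu)$ belongs to
$$\Omega=\Big\{x_1\ge x_2\ge\dots\ge0:\ \sum x_j^3\le1\Big\}.$$
This space is compact under coordinatewise convergence.

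For $x\in\Omega$ put
$$H_x(u)=\frac{u^3}3+\sum_j\Big[\log(1+x_ju)-x_ju+\frac{x_j^2u^2}2-\frac{x_j^3u^3}3\Big],\qquad \Phi_x=e^{H_x}.$$
Since $x_j\le j^{-1/3}$, the function $\Phi_x$ is entire and depends continuously on $x$.

Let $\Gamma_-$ consist of the rays $\arg v=\pm4\pi/5$. Let $\Gamma_+$ consist of the rays $\arg u=\pm\pi/3$, $|u|\ge1$, joined by the arc of the unit circle through $1$. Orient both upwards. Define
$$F_x(s)=\det(I-\mathcal K_x)_{L^2(s,\infty)},\qquad 
\mathcal K_x(y,y')=\frac1{(2\pi i)^2}\int_{\Gamma_+}\int_{\Gamma_-}\frac{\Phi_x(u)}{\Phi_x(v)}\,\frac{e^{-yu+y'v}}{u-v}\,dv\,du .$$
Thus $F_0$ is the GUE Tracy–Widom distribution.

Let $L=\ell_\Pi$, where $\Pi$ is an independent Poisson variable of mean $N$. Unless stated otherwise, $C$ and $c$ denote positive absolute constants whose values may change.

**Theorem 1.** Each $F_x$ is the continuous distribution function of a random variable $X_x$ with exponential tails. For every $\nu$, every $N\ge1$ and every real $s$, the following hold with $x=x(N,\nu)$.

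(a) For the Poissonized word,
$$|\mathbb P(L\le\mu+\sigma s)-F_x(s)|\le C\sigma^{-1}e^{-c|s|}.$$

(b) At fixed length,
$$|\mathbb P(\ell_N\le\mu+\sigma s)-F_x(s)|\le C\,\frac{1+p_1\sqrt N}{\sigma}\,e^{-c|s|},$$
$$|\mathbb P(\ell_N\le\mu+\sigma s)-F_0(s)|\le C\,(x_1+\sigma^{-1})\,e^{-c|s|}.$$

(c) Let $Z$ be an independent standard normal variable. If $f\in C^3$ and $|f'(y)|+|f''(y)|+|f'''(y)|\le(1+|y|)^d$ for an integer $d\ge0$, then
$$\Big|\mathbb Ef\Big(\frac{\ell_N-\mu+p_1\sqrt N\,Z}{\sigma}\Big)-\mathbb Ef(X_x)\Big|\le \frac{C_d}\sigma .$$
In particular,
$$|\mathbb E\ell_N-\mu-\sigma\,\mathbb EX_x|\le C,\qquad 
|\operatorname{Var}\ell_N-\sigma^2\operatorname{Var}X_x+Np_1^2|\le C\sigma .$$

(d) The variance satisfies
$$c\le\frac{1+\operatorname{Var}\ell_N}{1+(1-p_1)\sigma^2}\le C.$$

The order $\sigma^{-1}$ in (a) is optimal for every $(N,\nu)$. Indeed, $L$ puts half its mass on $O(\sigma)$ integers, so it has an atom of mass at least $c/\sigma$. For the same reason, the first bound in (b) is optimal when $p_1=O(N^{-1/2})$. We do not claim that (b) is optimal otherwise.

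Call $(x,\rho)\in\Omega\times[0,1]$ *admissible* in either of the following cases.

- $\rho=0$. Then set $X_{x,0}=X_x$.
- $\rho>0$, $\sum x_j^3=1$, and $x$ has exactly $K\le1/\rho$ nonzero entries. Let $M$ be a $K\times K$ GUE matrix, with density proportional to $e^{-\operatorname{tr}M^2/2}$, and let $V=\sum x_j^2$. Set
$$M_\rho=M-\big(1-\sqrt{1-K\rho}\big)\frac{\operatorname{tr}M}K I,\qquad 
X_{x,\rho}=\lambda_{\max}\big(\sqrt V M_\rho-V\operatorname{diag}(1/x_j)\big)-\sum x_j .$$

**Theorem 2.** Let $\nu=\nu_N$ be arbitrary, and let $N\to\infty$, possibly along a subsequence.

(a) If $x(N,\nu_N)\to x$ and $p_1\to\rho$, then $(x,\rho)$ is admissible and $(\ell_N-\mu)/\sigma\to X_{x,\rho}$, in law and with all moments. Every admissible pair occurs.

(b) Up to increasing affine maps, the nondegenerate limits of $(\ell_N-a_N)/b_N$, with $b_N>0$, are exactly the $X_{x,\rho}$ with $\rho<1$ and the negatives of Poisson variables.

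(c) Some such normalization has a Tracy–Widom limit if and only if $x_1\to0$. Some such normalization has a nondegenerate Gaussian limit if and only if $x_1\to1$ and $N(1-p_1)\to\infty$.

By compactness, every sequence has a subsequence to which (a) applies. The limit law of $\ell_N$ in [ITW] is the case $x_1=\dots=x_k=k^{-1/3}$, $\rho=p_1$. In that case we also answer the question of [HT].

**Theorem 3.** Fix any $\nu$ with $0<p_1<1$. Let $k$ be the multiplicity of $p_1$, and let $M_{p_1}$ have size $k$. Then
$$\sup_s\Big|\mathbb P\Big(\frac{\ell_N-Np_1}{\sqrt{Np_1}}\le s\Big)-\mathbb P\big(\lambda_{\max}(M_{p_1})\le s\big)\Big|\le \frac{C(\nu)}{\sqrt N}.$$

### 1.3 Examples and method

1. If $p_1$ has multiplicity $k$, then $x_1\le k^{-1/3}$. The Kolmogorov distance to the Tracy–Widom law is therefore $O(k^{-1/3}+N^{-1/6})$, with no condition on the alphabet size or the gap.

2. For permutations, $x=0$, $\mu=2\sqrt N$ and $\sigma=N^{1/6}$. We get the optimal Kolmogorov rate $N^{-1/6}$, and $\mathbb E\ell_N=2\sqrt N+N^{1/6}\mathbb EX_0+O(1)$.

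3. Let $p_j\propto m+1-j$ for $j\le m$, with $m\to\infty$. Writing $\zeta=p_1+2\kappa/(m(m+1))$ gives
$$\frac{2N}{m^2(m+1)}=\sum_{i=0}^{m-1}\frac{1-i/m}{(\kappa+i)^2},\qquad x_1^{-3}=\Big(1+\frac\kappa m\Big)^2\sum_{i=0}^{m-1}\frac{(1-i/m)\kappa^3}{(\kappa+i)^3}.$$
So the fluctuations are Gaussian exactly when $m^3/N\to0$, and Tracy–Widom exactly when $m^3/N\to\infty$.

Several subfamilies of the kernels $\mathcal K_x$ are known from other models, up to affine changes. When $\sum x_j^3<1$, finitely supported $x$ appear in [BBP], and summable $x$ in [BP, Di]. When $\sum x_j^3=1$, the choice $x_j\propto1/(\kappa+j-1)$ gives the Gamma-function kernel of [Ra].

Our centering is the usual double critical point, as in [EK]. Two further ingredients give uniformity. The first is a pair of contours that works for every $\nu$. The second controls the left tail, where the usual Fredholm determinant estimates blow up. Adding letters multiplies the symbol by linear factors and can only decrease $\mathbb P(L\le n)$. We extrapolate this inequality to complex factors, and then to all small holomorphic perturbations. This step is similar in spirit to the polynomial method of [CGTV].

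## 2. An exact formula

Put $\varepsilon=1/\sigma$, $T=N\zeta$, $q_j=p_j/\zeta$ and $g=\gamma/\zeta$. Then $x_j=\varepsilon q_j/(1-q_j)$, and the definitions of $\sigma$ and $\zeta$ become
$$1=\varepsilon^3g+\sum x_j(x_j+\varepsilon)^2,\qquad \varepsilon^2T=\varepsilon^2g+\sum x_j(x_j+\varepsilon).\tag{1}$$
Hence $x\in\Omega$. From $0\le P\le p_1$ and Jensen's inequality,
$$N^{-1/2}\le\zeta\le p_1+N^{-1/2},\qquad Np_1\le\mu\le Np_1+2\sqrt N,\qquad \sigma\ge\zeta^{2/3}\sqrt N\ge N^{1/6}.\tag{2}$$
Using (1), (2) and $\varepsilon\le x_j+\varepsilon\le2$, we also get
$$\sigma^2/2\le T\le\sigma^3,\qquad T\le\mu\le2T,\qquad \sigma\le2\sqrt N,\qquad \frac{p_1\sqrt N}\sigma\le\min(x_1,p_1^{1/3}).\tag{3}$$

For functions $f_\pm$ on two disjoint contours, define
$$D(f_+,f_-)=\sum_{r\ge0}\frac{(-1)^r}{r!^2}\int\det\Big[\frac1{u_a-v_b}\Big]_{a,b\le r}^2\ \prod_{a=1}^r f_+(u_a)f_-(v_a)\frac{du_a\,dv_a}{(2\pi i)^2}.\tag{4}$$
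Write $D[f]=D(f,1/f)$. In the Fredholm series for $F_x$, integrate over the space variables and symmetrize in the $v_a$. This gives
$$F_x(s)=D[\Phi_{x,s}]\quad\text{on }\Gamma_\pm,\qquad \Phi_{x,s}(u)=\Phi_x(u)e^{-su}.$$

The discrete analogue of $\Phi_{x,s}$ is
$$\psi_n(z)=z^{-n}e^{Tz-g/z}\prod_j(1-q_j/z).$$

**Lemma 4.**

(i) The law of each $\ell_m$ depends only on $(p_j)$.

(ii) The sequence $\mathbb P(L\le n)$, $n\ge0$, is log-concave.

(iii) For $n\ge1$, we have $\mathbb P(L\le n)=D[\psi_n]$, on counterclockwise circles of radii $r_+>1>r_->q_1$.

Part (iii) holds for any Poisson word whose letter intensity is finite, with atoms $Tq_j$, where $q_j<1$, and diffuse mass $Tg$.

*Proof.* Let $\mathcal T_n$ denote the $n\times n$ Toeplitz determinant. For finite alphabets, Gessel's identity gives [ITW, §2.2]
$$\sum_m\mathbb P(\ell_m\le n)\frac{t^m}{m!}=\mathcal T_n\Big(e^{t/z+\gamma z}\prod_j(1+p_jz)\Big),\tag{5}$$
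with $\gamma=0$.

For general $\nu$, take nested finite partitions of $\mathbb R$ into intervals. Choose them to separate points and isolate the atoms successively, with the largest mass of the other cells tending to zero. Replace each letter by its cell. The order pattern of a given word eventually stabilizes, and the symbols converge uniformly on the unit circle. So (5) holds in general, which proves (i).

The Toeplitz matrix in (5) is a limit of products of nonnegative bidiagonal matrices, so all its minors are nonnegative. The Desnanot–Jacobi identity then gives $\mathcal T_{n+1}\mathcal T_{n-1}\le\mathcal T_n^2$, proving (ii).

Rescaling or inverting $z$ does not change a Toeplitz determinant. Hence
$$\mathbb P(L\le n)=e^{-T(g+\sum q_j)}\,\mathcal T_n(\varphi_+\varphi_-),\qquad \varphi_+=e^{-Tz},\quad\varphi_-=e^{-g/z}\prod(1-q_j/z).$$
The Borodin–Okounkov formula [BO] says that the right side equals $\det(I-AB)$ on $\ell^2(\mathbb Z_{\ge0})$, where
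$$A_{ij}=\oint\psi_n(z)z^{-i-j-2}\frac{dz}{2\pi i},\qquad B_{ij}=\oint\frac{w^{i+j}}{\psi_n(w)}\frac{dw}{2\pi i}.$$
Expand it as $\sum_{|I|=|J|}(-1)^{|I|}\det A_{IJ}\det B_{JI}$ and apply Andréief's identity to both minors. By Cauchy–Binet and $\sum_iz^{-i-1}w^i=1/(z-w)$, the sums over $I$ and $J$ each give $\det[1/(z_a-w_b)]$. This is (4). ∎

Now substitute $z=1/(1-\varepsilon u)$. The series (4) is invariant under Möbius changes of variable, and $1-q_j/z=(1-q_j)(1+x_ju)$. For $n=\mu+\sigma s$, the function $\psi_n$ is therefore a constant multiple of
$$\Psi_s(u)=e^{G(u)}(1-\varepsilon u)^{\sigma s},$$
where
$$G(u)=\frac{T\varepsilon u}{1-\varepsilon u}+\mu\log(1-\varepsilon u)+g\varepsilon u+\sum\log(1+x_ju).$$

Let $\omega=g\delta_0+\sum q_j(1-q_j)^{-2}\delta_{q_j}$. Then $T=\int d\omega$, $\mu=\int(2-q)\,d\omega$ and $\sigma^3=\int(1-q)^{-1}d\omega$. Consequently
$$z\frac{dG}{dz}=\int\Big(z-2+q+\frac{(1-q)^2}{z-q}\Big)\omega(dq)=(z-1)^2\int\frac{\omega(dq)}{z-q}.\tag{6}$$
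In the variable $u$ we obtain
$$G'(u)=\frac{u^2}{(1-\varepsilon u)^2}\int\frac{\tilde\pi(d\xi)}{1+\xi u},\qquad H_x'(u)=u^2\int\frac{\pi_x(d\xi)}{1+\xi u}.\tag{7}$$
Here
$$\tilde\pi=\varepsilon^3g\,\delta_0+\sum x_j(x_j+\varepsilon)^2\delta_{x_j},\qquad \pi_x=\Big(1-\sum x_j^3\Big)\delta_0+\sum x_j^3\delta_{x_j}$$
are probability measures on $[0,1]$.

In particular, both $G$ and $H_x$ equal $u^3/3+O(u^4)$. Comparing their remaining Taylor coefficients and using (3), we get, for $|u|\le\sigma/2$,
$$G(u)-H_x(u)=\sum_{r\ge4}(T-\mu/r)(\varepsilon u)^r,\qquad |G(u)-H_x(u)|\le2\varepsilon|u|^4 .\tag{8}$$

## 3. Contours and a determinant estimate

In this section, $\sigma$ exceeds a large absolute constant. We define closed contours $\Gamma_\pm^\sigma$ that are symmetric about the real axis. In the upper half-plane they follow $\Gamma_\pm$ until $|u|=\sigma/10$. They then continue counterclockwise in the $z$-plane to the negative real axis:

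- $\Gamma_+^\sigma$ follows a circle $|z|=\text{const}>1$.
- $\Gamma_-^\sigma$ follows a level curve $|ze^{-z}|=\text{const}$ inside the unit disc.

For the second, the starting point $z=(1-e^{4\pi i/5}/10)^{-1}$ satisfies $\log|z|-\operatorname{Re}z=-1.001\ldots<-1$. It lies in the Szegő region $\{|z|<1,\ |ze^{-z}|<1/e\}$, which $ze^{-z}$ maps conformally onto a disc. So the level curve is a simple closed curve around $0$.

In the $z$-plane, $\Gamma_+^\sigma$ lies in $|z|>1$, while $\Gamma_-^\sigma$ lies in $|z|\le1$ and winds once around $[0,1)$. Thus Lemma 4(iii) holds on these contours.

In the variable $\varepsilon u$, the closing arcs are fixed compact curves avoiding $(-\infty,0]\cup\{1\}$. This has three consequences:

- The distance between $\Gamma_+^\sigma$ and $\Gamma_-^\sigma$ is at least $1/2$, as it is between $\Gamma_+$ and $\Gamma_-$.
- The contours $\Gamma_\pm^\sigma$ and $\Gamma_\pm$ coincide in a disc $|u|\le c_0\sigma$, with $c_0\le1/10$ absolute.
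- On $\Gamma_-^\sigma$ we have $|\arg u|\le\pi-c$. Hence
$$|1+bu|\ge e^{-Cb|u|}\qquad(b\ge0,\ u\in\Gamma_-^\sigma).\tag{9}$$

**Lemma 5.** Let $f=\Psi_s$ on $\Gamma^\sigma_\pm$, or let $f=\Phi_{y,s}$ on $\Gamma_\pm$ for any $y\in\Omega$. On the contour with the corresponding sign,
$$|f(u)|^{\pm1}\le Ce^{-c|u|^2+C|s||u|}.$$
If $s\ge-1$, then $|f|\le Ce^{-cs-c|u|^2}$ on the plus contour, and $|1/f|\le Ce^{-c|u|^2}$ on the minus contour.

*Proof.* Let $u=re^{i\phi}$ with $r\le\sigma/10$ and $\phi\in\{\pi/3,4\pi/5\}$. By (7), $e^{i\phi}G'(u)$ is an average of numbers with modulus at least $cr^2/(1+r)$ and argument in $[2\phi,3\phi+0.22]$. On this interval the cosine is at most $-1/2$ if $\phi=\pi/3$, and at least $c$ if $\phi=4\pi/5$. Integrating gives
$$\mp\operatorname{Re}G(u)\ge c|u|^2-C\tag{10}$$
on the rays. It also holds on the unit arc, where $G$ is bounded. The same argument applies to $H_y$ on all of $\Gamma_\pm$.

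On the upper half of the closing circle, (6) gives
$$\frac{d\operatorname{Re}G}{d\arg z}=-\operatorname{Im}z\int\Big(1-\frac{(1-q)^2}{|z-q|^2}\Big)\omega(dq)\le0 .$$
Parametrize the upper half of the level curve by $\vartheta=\arg(ze^{-z})$, so that $(1-z)\,dz/z=i\,d\vartheta$. Then
$$\frac{d\operatorname{Re}G}{d\vartheta}=\int\operatorname{Im}\frac{z-1}{z-q}\,\omega(dq)\ge0 .$$
Since $|u|\le C\sigma$ on the closing arcs, (10) extends to them.

Finally, $\sigma\big|\log|1-\varepsilon u|\big|\le C|u|$ on both contours. Moreover, $|1-\varepsilon u|^\sigma\le e^{-c}$ on $\Gamma_+^\sigma$, and $|1-\varepsilon u|\ge1$ on $\Gamma_-^\sigma$. The factor $e^{-u}$ has the corresponding properties on $\Gamma_\pm$. ∎

For a function on one of our contours, put $\|f\|=\int|f(u)|e^{|u|}\,|du|$.

**Lemma 6.** Suppose the two contours are at distance at least $1/2$. If $f_\pm$ and $\tilde f_\pm$ have norms at most $e^A$, with $A\ge1$, then
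$$|D(f_+,f_-)-D(\tilde f_+,\tilde f_-)|\le e^{CA^6}\big(\|f_+-\tilde f_+\|+\|f_--\tilde f_-\|\big).$$
In particular, $|D(f_+,f_-)-1|\le e^{CA^6}\|f_+\|$.

*Proof.* We claim that
$$\big|\det[1/(u_a-v_b)]\big|^2e^{-\sum|u_a|}\le C\,r!^2e^{-cr^{6/5}}.\tag{11}$$
The determinant is at most $4^rr!$ in modulus, even after each $u_a$ is moved by up to $1/4$. This proves (11) when $\sum|u_a|\ge r^{6/5}$.

Otherwise, at least half of the $u_a$ satisfy $|u_a|\le2r^{1/5}$. So some disc of radius $1/12$, with center $u_0$, contains $l\ge cr^{3/5}$ of them. Replace these points by $u_0+\lambda(u_a-u_0)$. The determinant is holomorphic and bounded by $4^rr!$ for $|\lambda|\le2$. By antisymmetry, it vanishes to order at least $l(l-1)/2$ at $\lambda=0$. The Schwarz lemma bounds it at $\lambda=1$ by $4^rr!\,2^{-l(l-1)/2}$. This proves (11).

Now telescope the products in (4), and use $\sum_r re^{2Ar-cr^{6/5}}\le e^{CA^6}$. ∎

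## 4. The comparison estimate

Fix a large absolute constant $s_0$. For real $s$, put $S=|s|+s_0$ and $Q=\lceil S^{13}\rceil$. Also put
$$B=\begin{cases}e^{-cs},&s\ge0,\\ \mathbb P(L\le\mu+\sigma s)+e^{-S},&s<0.\end{cases}$$

**Proposition 7.** Let $(y,\delta)$ be either $(x,\varepsilon)$ or $(0,x_1+\varepsilon)$. There is an absolute constant $C_1$ such that, if $C_1\delta Q^{24}\le1$, then
$$|\mathbb P(L\le\mu+\sigma s)-F_y(s)|\le C\delta Q^{24}B .$$

*Proof.* Write $n=\lfloor\mu+\sigma s\rfloor=\mu+\sigma s'$ and $\Psi=\Psi_{s'}$. For large $C_1$, the hypothesis ensures that Section 3 applies, that $n\ge1$, and that $2Q^6\le c_0/\delta$.

Let $h=\log(\Phi_{y,s}/\Psi)$, with $h(0)=0$. It is holomorphic for $|u|\le c_0/\delta$. We have (8) and $|s-s'|\le\varepsilon$. In the second case we also have $|H_x-H_0|\le Cx_1|u|^4$ on this disc. Hence in both cases
$$|h(u)|\le C\delta\big(|u|^4+S|u|^2+|u|\big).\tag{12}$$
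So $|h|\le1/\Lambda$ on $|u|\le2Q^6$, where $\Lambda=1/(C_1\delta Q^{24})\ge1$.

*Step 1: truncation.* Let $D_Q$ denote (4) with both contours restricted to $|u|\le Q$. Suppose $|w|^{\pm1}\le Ce^{C|u|}$ on $\Gamma_\pm^\sigma$. By Lemma 5, $(\Psi w)^{\pm1}$ has norm at most $e^{CS^2}$, and its restriction to $|u|>Q$ has norm at most $e^{-cQ^2}$.

The constant in Lemma 6 is then $e^{CS^{12}}$. This is at most $e^{Q/10}$ when $s_0$ is large. Therefore
$$|D[\Psi w]-D_Q[\Psi w]|\le e^{-S},\qquad |D_Q[\Psi w]|\le e^Q.\tag{13}$$
The second bound needs the assumption on $w$ only for $|u|\le Q$.

*Step 2: adding letters.* Let $s<0$, and consider
$$f(b_1,\dots,b_Q)=D_Q\Big[\Psi\prod_{i=1}^Q(1+b_iu)\Big].$$
On the polydisc $|b_i|\le\beta:=1/(2Q^2)$, this function is holomorphic and bounded by $e^Q$.

For $b_i\in[0,\beta]$, the factor $1+b_iu$ is proportional to $1-q/z$, where $q=b_i/(b_i+\varepsilon)<1$. By Lemma 4(iii), inserting this factor corresponds to inserting a new letter into the Poisson word with intensity $Tq$. This cannot shorten the longest increasing subsequence. Hence
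$$0\le D\Big[\Psi\prod(1+b_iu)\Big]\le\mathbb P(L\le n).$$
By (9) and (13), $|f|\le B$ on $[0,\beta]^Q$.

We use the following form of the two-constants theorem. If $\varphi$ is holomorphic on the closed unit disc, $|\varphi|\le M'$ there, and $|\varphi|\le B'\le M'$ on $[0,1]$, then
$$|\varphi(b)|\le B'(M'/B')^{2\sqrt{|b|}}.$$
To see this, apply the maximum principle to $\log|\varphi(t^2)|$ on the upper half-disc. The harmonic measure of the semicircle is $\frac2\pi\arg\frac{1+t}{1-t}\le2|t|$.

Apply this to the $Q$ variables in turn. If $|b_i|\le Q^{-6}$, then $2\sqrt{|b_i|/\beta}\le3Q^{-2}$. Also $e^Q/B\le e^{2Q}$. Each variable therefore costs a factor of at most $e^{6/Q}$, and
$$|f(b)|\le e^6B\qquad\text{for all complex } b \text{ with } \max|b_i|\le Q^{-6}.\tag{14}$$

*Step 3: holomorphic perturbations.* For $|\lambda|\le\Lambda$, let $\Psi^{(\lambda)}$ equal $\Psi e^{\lambda h}$ on $|u|\le Q$, and $\Psi$ elsewhere. The function $\chi(\lambda)=D[\Psi^{(\lambda)}]$ is holomorphic.

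Let $t_\lambda$ be the Taylor polynomial of degree $Q$ of $e^{\lambda h}$. Cauchy's estimate gives $|t_\lambda-e^{\lambda h}|\le e\,2^{-Q}$ on $|u|\le Q^6$. Thus $t_\lambda$ has no zeros in that disc, so
$$t_\lambda(u)=\prod_{i=1}^Q(1+b_iu)\qquad\text{with }|b_i|\le Q^{-6}.$$
Lemma 6 gives $|D_Q[\Psi e^{\lambda h}]-D_Q[\Psi t_\lambda]|\le e^{-S}$.

For $s<0$, (13) and (14) now yield $|\chi(\lambda)|\le CB$. For $s\ge0$, Lemmas 5 and 6 directly yield $|\chi(\lambda)-1|\le CB$. In both cases the Schwarz lemma gives
$$|\chi(1)-\chi(0)|\le CB/\Lambda .$$

*Step 4: the endpoints.* We have $\chi(0)=\mathbb P(L\le n)$, and $\Psi^{(1)}=\Phi_{y,s}$ on $|u|\le Q$. For $Q<|u|\le c_0/\delta$,
$$|\Psi^{\pm1}-\Phi_{y,s}^{\pm1}|\le|h|\,\big(|\Psi|^{\pm1}+|\Phi_{y,s}|^{\pm1}\big).$$
By (12) and Lemma 5, this difference has norm at most $\delta e^{-cQ^2}$.

Beyond radius $c_0/\delta$, each function has norm at most $e^{-c/\delta^2}\le\delta e^{-cQ^2}$ on its own contour. Use Lemma 6 first to discard these outer parts, and then to compare the two functions on the common contours. This gives $|\chi(1)-F_y(s)|\le\delta e^{-S}$, which completes the proof. ∎

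## 5. The laws $F_x$ and the proof of Theorem 1(a)

By Lemmas 5 and 6 and dominated convergence, $F_x(s)$ is jointly continuous on $\Omega\times\mathbb R$. These lemmas also give $|1-F_x(s)|\le Ce^{-cs}$ for $s\ge0$.

**Lemma 8.** For every $x\in\Omega$, there are laws $\nu_N$ with $x(N,\nu_N)\to x$ and $p_1\to0$.

*Proof.* First let $x$ be finitely supported, with $\sum x_j^3<1$. For large $\sigma$, define $q_j=x_j/(x_j+\varepsilon)$, and define $g>0$ by the first equation in (1). Put
$$\zeta=\frac1{g+\sum q_j},\qquad p_j=\zeta q_j,\qquad\gamma=\zeta g,\qquad N=\frac1\zeta\Big(g+\sum\frac{q_j}{(1-q_j)^2}\Big).$$
These data have exactly the parameters $\sigma$ and $x$. As $\sigma\to\infty$, we have $p_1\to0$. Also $N$ tends continuously to infinity, so it takes every large integer value. Such $x$ are dense in $\Omega$, and a diagonal argument finishes the proof. ∎

By Proposition 7, each $F_x$ is therefore a pointwise limit of distribution functions. So it is nondecreasing, with values in $[0,1]$. The next lemma shows that it is not identically $1$. It will also be used for Theorem 2(c).

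**Lemma 9.** Let $x\ne0$, let $a=1/x_1$, and let $k$ be the multiplicity of $x_1$. There is $c_x\neq0$ such that, as $\lambda\to\infty$,
$$I(\lambda):=\int_0^\infty e^{\lambda s}(1-F_x(s))\,ds\sim c_x\,\lambda^{-2}H_x'(\lambda-a)^{k-1}\,\Phi_x(\lambda-a).$$

*Proof.* Drop the subscript $x$. Constants in this proof may depend on $x$. For $u=w+it$ with $w\ge1$ and $t\ge0$, and for $\xi\in[0,1]$,
$$\operatorname{Im}\frac{u^2}{1+\xi u}=\frac{t(2w+\xi|u|^2)}{1+2\xi w+\xi^2|u|^2}\ge \frac t2 .$$
By (7), $\partial_t\log|\Phi(w+it)|\le-t/2$. Together with Lemma 5, this allows us to move $\Gamma_+$ to any line $\operatorname{Re}u=w\ge1$. On that line, $|\Phi(w+it)|\le\Phi(w)e^{-t^2/4}$.

In each term of (4) with $r\ge2$, move two of the $u$-variables to this line. By Hadamard's inequality, these terms sum to $O(\Phi(w)^2e^{-2ws})$ for $s\ge0$. Taking $w=(\lambda+1)/2$, they contribute $O(\Phi(\frac{\lambda+1}2)^2)$ to $I(\lambda)$.

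The term $r=1$ contributes
$$\frac1{(2\pi i)^2}\iint\frac{\Phi(u)}{\Phi(v)}\frac{e^{-s(u-v)}}{(u-v)^2}\,du\,dv$$
to $1-F(s)$. Choose $\eta\in(0,1/2)$ so that $-a$ is the only zero of $\Phi$ in $[-a-\eta,0]$. Replace the part of $\Gamma_-$ in $\operatorname{Re}v>-a-\eta$ by a vertical segment. This picks up an integral over the circle $|v+a|=\eta$. Taking $w=\lambda-a-\eta/2$, the new open contour contributes $O(\Phi(\lambda-a-\eta/2))$ to $I(\lambda)$.

For the circle, take $w=\lambda+1$ and integrate over $s$. This produces the factor $1/(u-v-\lambda)$. Moving the line back to $\operatorname{Re}u=1$ gives
$$\lambda^{-2}\operatorname*{Res}_{v=-a}\frac{\Phi(v+\lambda)}{\Phi(v)}+O(1).$$
The residue is a fixed linear combination of $\Phi^{(j)}(\lambda-a)$, $j\le k-1$, with nonzero top coefficient.

For $w\ge1$ we have $H'(w)\ge w/2$, $H''(w)=O(w)$, and $H^{(j)}(w)=O(1)$ for $j\ge3$. Hence $\Phi^{(j)}(w)\sim H'(w)^j\Phi(w)$, which gives the stated main term.

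The error $\Phi(\lambda-a-\eta/2)$ is exponentially smaller than the main term, since $H'(w)\ge w/2$. By (7), $H(w)/w^2$ is increasing, so
$$2H\big(\tfrac{\lambda+1}2\big)\le\big(\tfrac12+o(1)\big)H(\lambda-a).$$
The other error is therefore negligible too. ∎

**Proof of Theorem 1(a).** No $F_x$ is identically $1$. By compactness and continuity, there are $s_1<s_2$ with
$$\sup_xF_x(s_1)<\inf_xF_x(s_2).$$
For large $\sigma$, Proposition 7 then gives
$$\mathbb P(L\le\mu+\sigma s_1)\le(1-c)\,\mathbb P(L\le\mu+\sigma s_2).$$
Log-concavity, from Lemma 4(ii), turns this into an exponential bound on the left tail. Lemmas 5 and 6 bound the right tail. Thus
$$\mathbb P(|L-\mu|\ge\sigma s)\le Ce^{-cs}\qquad(s\ge0).\tag{15}$$
For bounded $\sigma$, (15) is immediate, because $N$ and $\mu$ are bounded and $0\le L\le\Pi$.

By Lemma 8, each $F_x$ satisfies the same tail bounds. It is therefore a distribution function.

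If $C_1\delta Q^{24}\le1$, combine Proposition 7 with (15). Otherwise, use the tail bounds alone, together with $1<C_1\delta Q^{24}$. Since $Q$ is polynomial in $|s|$, both cases give
$$|\mathbb P(L\le\mu+\sigma s)-F_y(s)|\le C\delta e^{-c|s|}\tag{16}$$
for both choices of $(y,\delta)$. The first choice is (a). ∎

## 6. Words of fixed length

**Lemma 10.** For all integers $n\ge0$,
$$|\mathbb P(\ell_N\le n)-\mathbb P(L\le n)|\le \frac{e\,(n+1)}{\sqrt N}\,\mathbb P(L=n+1).$$

*Proof.* Let $a_m=\mathbb P(\ell_m\le n)$. Deleting a uniformly chosen position from a random word of length $m$ gives a random word of length $m-1$. The longest increasing subsequence loses at most one letter. It can lose one only if the deleted position belongs to a fixed optimal subsequence. Hence
$$0\le a_{m-1}-a_m\le\frac{n+1}m\,\mathbb P(\ell_m=n+1).$$
Also,
$$\mathbb Ea_\Pi-a_N=\sum_{m=1}^N(a_{m-1}-a_m)\mathbb P(\Pi<m)-\sum_{m>N}(a_{m-1}-a_m)\mathbb P(\Pi\ge m).$$

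Put $\pi_m=\mathbb P(\Pi=m)$. Log-concavity of the Poisson weights gives $\mathbb P(\Pi\ge m)\le\pi_m/\pi_N$ for $m>N$, and $\mathbb P(\Pi<m)\le\pi_{m-1}/\pi_N$ for $m\le N$. Both bounds are at most $m\pi_m/(N\pi_N)$. Sum over $m$ and use $N\pi_N\ge\sqrt N/e$. ∎

**Proof of Theorem 1(b).** Take $n=\lfloor\mu+\sigma s\rfloor$. By (a) and the continuity of $F_x$,
$$\mathbb P(L=n+1)\le C\varepsilon e^{-c|s|}.$$
By (2) and (3), $(n+1)/\sqrt N\le p_1\sqrt N+3+2|s|$. Now apply Lemma 10, (16), and $\varepsilon p_1\sqrt N\le x_1$. If $n<0$, both probabilities in Lemma 10 vanish and (16) suffices. ∎

In particular,
$$\mathbb P(|\ell_N-\mu|\ge\sigma s)\le Ce^{-cs}\qquad(s\ge0).\tag{17}$$

**Proof of Theorem 1(c).** Adding a multiple of $y+y^{2d+1}$ makes $f$ nondecreasing. So it suffices to treat nondecreasing $f$ with polynomially bounded derivatives.

Write $p=p_1$ and
$$U_j=\frac{\ell_j+p(\Pi-j)-\mu}\sigma .$$
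By (15), (17) and $p\sqrt N\le\sigma$, each moment of $U_\Pi$ and $U_N$ is uniformly bounded.

Put $m=\min(\Pi,N)$, $n=\max(\Pi,N)$ and $r=n-m$. Conditionally on $\Pi$, we use two couplings.

- *Appending.* By Lemma 4(i), we may assume that a heaviest atom is the largest letter (compare [OW]). Then $\ell_n\ge\ell_m+B_1$, where $B_1\sim\operatorname{Bin}(r,p)$ counts that letter in the last $r$ positions. It is independent of $\ell_m$. If $p=0$, take $B_1=0$.
- *Deleting.* Delete $r$ uniformly chosen positions from the word of length $n$. Let $B_2$ be the number deleted from a fixed optimal subsequence. Then $\ell_m$ stochastically dominates $\ell_n-B_2$. Given the word, $B_2$ is hypergeometric with mean $r\ell_n/n$.

With $\eta_i=(B_i-rp)/\sigma$, these couplings give
$$\mathbb E[f(U_m+\eta_1)-f(U_m)\mid\Pi]\le\mathbb E[f(U_n)-f(U_m)\mid\Pi]\le\mathbb E[f(U_n)-f(U_n-\eta_2)\mid\Pi].\tag{18}$$

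We have $\mathbb E[\eta_1\mid\Pi,U_m]=0$ and
$$\mathbb E[\eta_2\mid\Pi,U_n]=\frac{r(\ell_n-pn)}{n\sigma},\qquad |\ell_n-pn|\le\sigma|U_n|+2\sqrt N+r .$$
Since $n\ge N$, and $r$ is $O(\sqrt N)$ in every $L^j$, this conditional mean is $O(1/\sigma)$ in every $L^j$. It follows that the conditional means of $B_1$ and $B_2$ are $O(\sigma)$ in every $L^j$.

A binomial variable of mean $\lambda$ has centered moment of order $2j$ at most $C_j(1+\lambda)^j$. The same holds for a hypergeometric variable, because it is smaller in convex order than the corresponding binomial [Ho, Theorem 4]. Thus $\eta_i=O(\sigma^{-1/2})$ in every $L^j$.

Apply Taylor's formula to second order and Hölder's inequality to the outer terms of (18). We obtain
$$|\mathbb Ef(U_\Pi)-\mathbb Ef(U_N)|\le C_d/\sigma.$$
Part (a) and integration by parts give $|\mathbb Ef(U_\Pi)-\mathbb Ef(X_x)|\le C_d/\sigma$.

Finally, $\Pi-N$ is a sum of $N$ independent centered Poisson variables of variance one, independent of $\ell_N$. In $U_N$, replace them one at a time by standard normal variables. By Taylor's formula to third order, the total cost is at most $C_dN(p/\sigma)^3\le C_d/\sigma$.

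This proves the main estimate. Taking $f(y)=y$ and $f(y)=y^2$ gives the mean and the variance. ∎

## 7. Classification of the limits

**Proof of Theorem 2(a).** By (17), convergence in law implies convergence of all moments. If $\rho=0$, apply Theorem 1(b), (3), and the continuity of $F_x$ in $x$. Lemma 8 shows that every pair $(x,0)$ occurs.

Let $\rho>0$. Then $\zeta\to\rho$. At most $2/\rho$ atoms have mass greater than $\rho/2$. All other atoms and the diffuse part contribute $O(1)$ to $\sigma^3$ and to $T$, and hence $o(1)$ to both equations in (1).

Therefore the limit $x$ has finitely many nonzero entries, say $K$, and
$$\sum x_j^3=1,\qquad \varepsilon^2T\to V,\qquad Np_1^2/\sigma^2\to\rho V .$$
For $j\le K$ we have $q_j\to1$, so $p_j\to\rho$. Hence $K\rho\le1$, and $(x,\rho)$ is admissible.

By the Brézin–Hikami–Johansson formula [J2], the eigenvalues of $\sqrt VM+\operatorname{diag}(d_j)$ form a determinantal process with kernel
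$$\frac1{(2\pi i)^2V}\int dz\oint dw\ \frac{e^{((z-y)^2-(w-y')^2)/(2V)}}{z-w}\prod_{j=1}^K\frac{z-d_j}{w-d_j}.$$
Here $w$ encircles the $d_j$, and $z$ runs up a vertical line to the right of that loop.

Put $W=\sum x_j$ and $d_j=-V/x_j-W$. Substitute $z=Vu-W$ and $w=Vv-W$. Since
$$\Phi_x(u)=e^{Vu^2/2-Wu}\prod_j(1+x_ju),$$
opening the loop gives $\mathcal K_x$, up to conjugation.

The variable $\operatorname{tr}M/K$ is normal with variance $1/K$, and is independent of the traceless part of $M$. Consequently
$$X_x\overset{d}=X_{x,\rho}+\sqrt{\rho V}\,Z .\tag{19}$$
Apply Theorem 1(c) to sines and cosines, and divide by the Gaussian characteristic function. This proves convergence to $X_{x,\rho}$.

To realize an admissible pair with $\rho>0$, take
$$p_j=\rho-x_j^{-1}\sqrt{\rho V/N}\qquad(j\le K),$$
and let the remaining mass be diffuse. For fixed small $t$,
$$N^{-1}\mathbb E\big(\rho+t/\sqrt N-P\big)^{-2}\to\sum_{j\le K}\rho\,\big(t+\sqrt{\rho V}/x_j\big)^{-2}.$$
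The limit is strictly decreasing in $t$ and equals $1$ at $t=0$. Hence $\zeta=\rho+o(N^{-1/2})$ and $\sigma\sim\sqrt{\rho N/V}$. It follows that $x(N,\nu_N)\to x$. ∎

For $\rho<1$, the variable $X_{x,\rho}$ is nondegenerate. If $\rho=0$, its distribution function is continuous. If $\rho>0$ and $K=1$, it is normal with variance $1-\rho$. If $\rho>0$ and $K\ge2$, it is unbounded above.

**A dominant letter.** Suppose $p_1\ge2/3$, and make the heaviest atom the largest letter. Let $S_j$ count its occurrences in the first $j$ positions. Then
$$0\le\ell_N-S_N\le R:=\sup_{j\ge0}(j-2S_j),\qquad \mathbb P(R\ge r)=\Big(\frac{1-p_1}{p_1}\Big)^r\quad(r=1,2,\dots).\tag{20}$$
If $p_1\to1$, then $\ell_N=S_N$ with probability tending to one, and $N-S_N\sim\operatorname{Bin}(N,1-p_1)$. There are three cases.

- If $N(1-p_1)\to\infty$, then $\ell_N$ is asymptotically normal.
- If $N(1-p_1)$ has a finite positive limit, then $N-\ell_N$ has a Poisson limit.
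- If $N(1-p_1)\to0$, then $\mathbb P(\ell_N=N)\to1$, and there is no nondegenerate limit.

**Proof of Theorem 2(b).** Pass to a subsequence along which $x$ and $p_1$ converge, and $N(1-p_1)$ converges in $[0,\infty]$. If $\rho<1$, use (a) and the convergence of types theorem. If $\rho=1$, use the three cases above. The normal law already appears as $X_{(1,0,\dots),0}$. ∎

**Proof of Theorem 1(d).** For $p_1\ge2/3$, use (20) and $cN\le\sigma^2\le4N$.

For $p_1\le2/3$, the upper bound follows from (17). Since $\sigma\le2\sqrt N$, a failure of the lower bound would give a sequence with $N\to\infty$ and $\operatorname{Var}\ell_N/\sigma^2\to0$. Along a subsequence, this contradicts Theorem 2(a) and nondegeneracy. ∎

**Lemma 11.** Let $(x,\rho)$ be admissible with $\rho<1$. If $X_{x,\rho}$ is an increasing affine image of a Tracy–Widom variable, then $x=0$. If it is normal, then $x=(1,0,0,\dots)$.

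*Proof.* The Tracy–Widom tail is $1-F_0(s)\sim e^{-4s^{3/2}/3}/(16\pi s^{3/2})$ (see [BBD]). Laplace's method gives
$$\log\mathbb Ee^{\lambda X_0}=\lambda^3/12-\tfrac32\log\lambda+O(1).$$
In particular, $X_0$ is not normal.

Suppose $x\ne0$. We have $\mathbb Ee^{\lambda X_x}=\lambda I(\lambda)+O(1)$. Put $w=\lambda-a$, and use (19) if $\rho>0$. Under either hypothesis, Lemma 9 gives
$$H_x(w)+(k-1)\log H_x'(w)-\log w=\mathcal P(w)+\theta\log w+O(1).\tag{21}$$
Here $\mathcal P$ is a polynomial. In the Tracy–Widom case it is cubic and $\theta=-3/2$. In the normal case it is quadratic and $\theta=0$.

Take the fourth difference at the points $w,2w,\dots,5w$. It annihilates $\mathcal P$. It is bounded on the logarithmic terms, because (7) gives $1\le H_x'(jw)/H_x'(w)\le j^2$. Since
$$H_x^{(4)}(w)=-6\sum_j x_j^4(1+x_jw)^{-4},$$
it follows that $\sum_j\big(x_jw/(1+5x_jw)\big)^4$ is bounded as $w\to\infty$. So $x$ has finitely many nonzero entries, say $K\ge1$. Then
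$$H_x(w)=\Big(1-\sum x_j^3\Big)\frac{w^3}3+(\text{a quadratic polynomial})+K\log w+O(1).$$

Comparing with (21), and using $w/2\le H_x'(w)\le w^2$, gives $\theta\ge K-1\ge0$. This excludes the Tracy–Widom case. In the normal case it forces $K=1$, and the absence of a cubic term then forces $x_1=1$. ∎

**Proof of Theorem 2(c).** If $x_1\to0$, Theorem 1(b) gives a Tracy–Widom limit.

If $x_1\to1$ and $N(1-p_1)\to\infty$, every subsequence has a further subsequence with a normal limit. Normalizing by the median and the interquartile range gives one normal limit along the whole sequence.

For the converses, take any subsequence as in the proof of (b). If $\rho<1$, then $N(1-p_1)\to\infty$, and convergence of types together with Lemma 11 identifies $x$. If $\rho=1$, admissibility gives $x_1=1$. The three cases after (20) then exclude a Tracy–Widom limit, and allow a normal limit only when $N(1-p_1)\to\infty$. ∎

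## 8. Proof of Theorem 3

Constants may now depend on $\nu$. Put $p=p_1$, and call the $k$ atoms of mass $p$ *heavy*. By Lemma 4(i), we may assume that they are the $k$ largest letters.

Let $Y$ be the largest eigenvalue of the traceless $k\times k$ GUE, with $Y=0$ if $k=1$. Then
$$\lambda_{\max}(M_p)\overset d=Y+\sqrt{(1-kp)/k}\,Z .$$
For $k\ge2$, the eigenvalue density of the traceless GUE is proportional to $\Delta(\xi)^2e^{-|\xi|^2/2}$ on $\sum\xi_i=0$, where $\Delta$ is the Vandermonde determinant. So $Y$ has density at most $Ce^{-cy^2}$. For every $k$, the density of $\lambda_{\max}(M_p)$ is therefore bounded.

*Step 1: uniform letters.* Consider a uniform word of length $m$ on $k\ge2$ letters. Let $\lambda$ be its RSK shape, and put $h_i=\lambda_i+k-i$. By [ITW, §§2.1, 3], the probability of $\lambda$ is proportional to $\Delta(h)^2/\prod h_i!$. Thus, up to order, $h$ has the uniform multinomial law with $m'=m+\binom k2$ trials, reweighted by $\Delta(h)^2$.

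Write $h_i=m'/k+\xi_i\sqrt{m'/k}$. For $|\xi|\le m^{1/7}$, Stirling's formula shows that the weight is proportional to
$$\Delta(\xi)^2e^{-|\xi|^2/2}\Big(1+O\big((1+|\xi|^3)/\sqrt m\big)\Big).$$
By Hoeffding's inequality, the remaining region has superpolynomially small weight.

Compare each lattice point with its cell, which has diameter $O(m^{-1/2})$. The cells meeting the boundary of $\{\max\xi_i\le s\}$ have total weight $O(m^{-1/2})$, uniformly in $s$. It follows that $\lambda_1$ is within Kolmogorov distance $C/\sqrt m$ of $m/k+Y\sqrt{m/k}$. For $k=1$, this is an identity.

*Step 2: the heavy subword.* Let $\ell_N^*$ be the length of the longest weakly increasing subsequence of heavy letters. The heavy subword is uniform, with length $m\sim\operatorname{Bin}(N,kp)$.

Apply Step 1 conditionally on $m$. Replacing $Y\sqrt{m/k}$ by $Y\sqrt{Np}$ costs at most $C|m/(Nkp)-1|$, by the density bound for $Y$. The total averaged cost is $O(N^{-1/2})$.

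Now apply the Berry–Esseen theorem to $m$, unless $kp=1$, in which case $m=N$. This proves the theorem for $\ell_N^*$. In particular,
$$\sup_n\mathbb P(\ell_N^*=n)\le C/\sqrt N .\tag{22}$$

*Step 3: the other letters.* Among the first $j$ positions, let $\ell_j^\circ$ be the longest weakly increasing length using only non-heavy letters, and let $S_j$ count the smallest heavy letter. Let $\ell^*_{j,N}$ be the longest weakly increasing length using only heavy letters in positions $j+1,\dots,N$. Then
$$\ell_N=\max_{0\le j\le N}(\ell_j^\circ+\ell^*_{j,N}),\qquad \ell_N^*\ge S_j+\ell^*_{j,N}.$$
So if $\ell_N^*\le n<\ell_N$, there is a $j$ for which the two independent events
$$\{\ell_j^\circ>S_j\}\qquad\text{and}\qquad\{n-j<\ell^*_{j,N}\le n\}$$
both occur.

Replace the heavy atoms by diffuse mass. The resulting law has largest atom $p_{k+1}<p$, and its longest increasing subsequence dominates $\ell_j^\circ$. By (2), (3), (17) and Hoeffding's inequality for $S_j$, the first event has probability at most $Ce^{-c\sqrt j}$.

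By (22), the second event has probability at most $Cj/\sqrt N$ when $j\le N/2$. The same bound is trivial when $j>N/2$. Summing over $j$ gives
$$\mathbb P(\ell_N^*\le n<\ell_N)\le C/\sqrt N,$$
uniformly in $n$. Together with Step 2, this proves Theorem 3. ∎
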